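\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{againone}{Theorem~1}
\newtheorem*{againtwo}{Theorem~2}
\newtheorem*{PT}{Plantholt's Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{example}{Example}

\title{Queen graphs are class 1\\ unless they are overfull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The queen graph $Q_{m,n}$ has a vertex for each square of an $m\times n$
board, and two squares are adjacent when they share a row, a column, or a
diagonal. Let $m\le n$. If $m$ and $n$ are odd and $n\ge (2m^3-11m+18)/3$,
then $Q_{m,n}$ has too many edges to be edge-colored with $\Delta$ colors.
Jarnicki, Myrvold, Saltzman, and Wagon conjectured that $\Delta$ colors
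suffice on every other board. For odd $m$ and $n$, they proved this for $n$
up to about $m^2/2$. We prove the whole conjecture, which determines the
edge-chromatic number of every queen graph. On the boards that need
$\Delta+1$ colors, we also find exactly how many edges can be colored with
$\Delta$ colors. The proofs are constructive and use no computer.
\end{abstract}

\section{Introduction}

All graphs in this paper are simple, and all colorings are proper
edge-colorings. A \emph{$k$-coloring} uses at most $k$ colors, and $\chi'(G)$
is the least $k$ for which $G$ has one. A vertex \emph{misses} a color when
none of its edges has that color. We write $\Delta$ for the maximum degree.
By Vizing's Theorem~\cite{Vizing}, $\chi'(G)$ is either $\Delta$ or
$\Delta+1$, and $G$ is called \emph{class 1} or \emph{class 2} accordingly.
A graph is \emph{overfull} if $|E(G)|>\Delta\lfloor |V(G)|/2\rfloor$. Each
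color class is a matching, so overfull graphs are class 2.

Fix integers $1\le m\le n$. We number the rows of an $m\times n$ board
$0,\ldots,m-1$ and its columns $1,\ldots,n$, and we write $(i,j)$ for the
square in row $i$ and column $j$. The \emph{queen graph} $Q_{m,n}$ has the
squares as its vertices, and it has three kinds of edges. The
\emph{horizontal} edge $h_i(j,j')$ joins $(i,j)$ to $(i,j')$. The
\emph{vertical} edge $v_j(i,i')$ joins $(i,j)$ to $(i',j)$, and its
\emph{type} is the pair $\{i,i'\}$. The \emph{diagonal} edges are partitioned
into the matchings
\[
D(i,i')=\bigl\{\,(i,j)(i',j+|i-i'|)\ :\ 1\le j\le n-|i-i'|\,\bigr\},
\]
one for each ordered pair of distinct rows. The horizontal and vertical edges
form the \emph{rook graph} $R$, and the diagonal edges form the \emph{bishop
graph} $B$.

Jarnicki, Myrvold, Saltzman, and Wagon~\cite{JMSW} set out to determine
$\chi'(Q_{m,n})$. When the board has a side of even length, they did so by
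coloring $R$ and $B$ with disjoint sets of colors. We include a proof, since
it shows what goes wrong on the other boards.

\begin{prop}[\cite{JMSW}]
\label{prop:even}
If $m$ or $n$ is even, then $Q_{m,n}$ is class 1.
\end{prop}

\begin{proof}
Suppose that $n$ is even. Give every column the same $m$-coloring. Now all
vertices in a given row miss a common color, and we color that row with this
color and $n-2$ new ones. So $R$ has an $(m+n-2)$-coloring. If $m$ is even,
then we exchange the roles of rows and columns.

For each $c\in\{1,\ldots,m-1\}$, take the union over all $i$ of the matchings
$D(i,i+c)$, with $i+c$ reduced modulo $m$. In this union each vertex has at
most one edge going left and at most one going right, so every component is a
path. Hence $B$ has a $(2m-2)$-coloring. If $m$ is odd or $m<n$, then the
square $(\lfloor m/2\rfloor,\lfloor m/2\rfloor+1)$ has degree
$(m+n-2)+(2m-2)$, and we are done.

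Suppose instead that $m=n$ is even, so a central square has degree $4m-5$.
Partition the pairs of rows into $m-1$ perfect matchings, one of which
consists of the pairs $\{i,i+m/2\}$. For each of these matchings, the
corresponding diagonal edges have a 2-coloring. For the special matching, one
color is enough. So $B$ has a $(2m-3)$-coloring, as needed.
\end{proof}

When $m$ and $n$ are both odd, $R$ is regular of odd order, so this approach
must fail. In fact, on long boards so must every other approach. Let
\[
S=\sum_{0\le i<i'\le m-1}(i'-i)=\frac{m^3-m}{6}.
\]

\begin{example}[\cite{JMSW}]
\label{ex:overfull}
Let $m$ and $n$ be odd. Now $\Delta=n+3m-4$ and $2|E(Q_{m,n})|=\Delta mn-4S$.
So $Q_{m,n}$ is overfull precisely when $\Delta>4S$, that is, when
$n\ge(2m^3-11m+18)/3$.
\end{example}

Here the maximum degree is attained at the central square, and the edge count
follows from $|D(i,i')|=n-|i-i'|$. For the final equivalence, note that
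$\Delta$ is even.

Jarnicki et al.\ conjectured that the graphs in Example~\ref{ex:overfull} are
the only queen graphs of class 2. For odd $m$ and $n$, they proved that
$Q_{m,n}$ is class 1 when $n\le(m^2-3m+2)/2$, and they colored many further
boards by computer. Thus, for large odd $m$, nearly all of the conjectured
range was left open.

Their conjecture resembles the Overfull Conjecture of Chetwynd and
Hilton~\cite{CH}. Chen, Folz, and Shan~\cite{CFS} recently proved the latter
for all large graphs, and even for large graphs in which $\Delta$ is only
about a quarter of the order. However, that theorem does not apply here, since
on the undecided boards $\Delta$ is at most a $4/m$ fraction of the order.

We prove the conjecture for all boards.

\begin{thm}
\label{thm:main1}
Let $1\le m\le n$. The graph $Q_{m,n}$ is class 2 if and only if $m$ and $n$
are odd and $n\ge(2m^3-11m+18)/3$.
\end{thm}

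Our construction also shows that when the counting bound rules out a
$\Delta$-coloring, this bound is attained.

\begin{thm}
\label{thm:main2}
Let $1\le m\le n$. A largest subgraph of $Q_{m,n}$ that has a
$\Delta$-coloring has exactly
$\min\{|E(Q_{m,n})|,\ \Delta\lfloor mn/2\rfloor\}$ edges.
\end{thm}

From~\cite{JMSW} we take the splitting of $Q_{m,n}$ into $R$ and $B$, and the
idea of coloring $B$ along paths. We join the ends of these paths by a set $F$
of rook edges, in such a way that $B+F$ still has a $(2m-2)$-coloring. We then
color $R-F$ by applying a theorem of Plantholt~\cite{Plantholt} to each row.
On the longest board that is not overfull, every color must be missed at
exactly one vertex, so neither step can afford to waste an edge.

\section{Good sets, the rook graph, proofs of the theorems}
\label{sec:rook}

In this section we describe sets of edges whose deletion lets us color $R$
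with $m+n-2$ colors. We then derive both theorems, assuming a lemma about $B$
whose proof occupies the last two sections. Except in the proofs of the
theorems, from now on $m$ and $n$ are odd, $n\ge m$, and $m=2k+1\ge3$.

Our main tool is the following result from~\cite{Plantholt}.

\begin{PT}
If $n$ is odd and $X$ is any set of $(n-1)/2$ edges of $K_n$, then $K_n-X$ has
an $(n-1)$-coloring.
\end{PT}

We need to control the missing colors, and this costs nothing.

\begin{lem}
\label{lem:row}
Let $X$ be a set of $(n-1)/2$ edges of $K_n$, and let $W$ be a set of vertices,
each incident to an edge of $X$. From a set of $n-1$ colors, assign distinct
colors to the vertices of $W$. Now $K_n-X$ has a coloring with these $n-1$
colors in which each vertex of $W$ misses its assigned color.
\end{lem}

\begin{proof}
Take a coloring given by Plantholt's Theorem. Since $K_n-X$ has $(n-1)^2/2$
edges, every color class has $(n-1)/2$ edges. So every color is missed at
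exactly one vertex. Each vertex of $W$ has degree at most $n-2$, so we can
choose a color that it misses. The chosen colors are distinct, and we rename
them as required.
\end{proof}

Let $N=\{\{1,2\},\{3,4\},\ldots,\{2k-1,2k\}\}$; this is a matching on the rows
that covers all but row $0$. A \emph{block} is a pair of columns
$\{2s,2s+1\}$, where $1\le s\le(n-1)/2$. So every column other than column $1$
lies in exactly one block. The edge $h_i(2s,2s+1)$ is the \emph{rung} of this
block in row $i$.

Column $j$ is \emph{outer} if $j\le m$ or $j\ge n-m+2$, and otherwise it is
\emph{inner}. Since $m$ and $n$ are odd, the two columns of a block are both
outer or both inner, and we use the same word for the block. If $n\le 2m-1$,
then there are at most $m-1$ blocks, and all are outer. If $n>2m-1$, then
exactly $m-1$ blocks are outer.

A set $F\subseteq E(R)$ is \emph{good} if it has the following four
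properties.
\begin{enumerate}
\item[(G1)] Every edge of $F$ has both ends in outer columns, and $F$ contains
no rung outside row~$0$.
\item[(G2)] Among the vertical edges with type in $N$, the set $F$ contains
exactly those in column~$1$.
\item[(G3)] For each type not in $N$, the set $F$ contains an even number of
vertical edges of that type.
\item[(G4)] The set $F$ contains at least $m-1$ edges of row $0$. If $n>2m-1$,
then it contains at least $m$ horizontal edges in all.
\end{enumerate}

To color $R$ with $m+n-2$ colors, we must delete at least $(m+n-2)/2$ edges.
The next lemma says that each edge of a good set counts fully toward this
total.

\begin{lem}
\label{lem:rook}
Let $F$ be good, and let $d=\max\{0,\frac{m+n-2}2-|F|\}$. We can delete $d$
edges from $R-F$ to get a graph with an $(m+n-2)$-coloring.
\end{lem}

\begin{proof}
Our colors are $a_1,\ldots,a_{m-1}$ and $b_2,\ldots,b_n$. Partition the pairs
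of rows into matchings $M_0,\ldots,M_{m-1}$, where $M_i$ covers every row but
$i$, and $M_0=N$. (Start with the matchings
$\{\{x,y\}:x\ne y,\ x+y\equiv2i\pmod m\}$ and relabel.)

Each block will \emph{skip} one row. We will color all vertical edges outside
$F$, as well as each rung whose row is not skipped by its block. To finish a
row by Lemma~\ref{lem:row}, we must first remove from it as many edges as
there are blocks. So whenever a block skips a row, we must pay with some other
edge of that row.

\medskip\noindent\emph{Step 1: Paying for the blocks.}
Set aside $m-1$ edges of $F$ in row $0$. Each outer block is paid for by a
different one of these. If there are no inner blocks, then
$|F|\ge k+(m-1)\ge\frac{m+n-2}2$, so $d=0$, and this step is complete.

Suppose instead that there are $p=\frac{n-1}2-(m-1)>0$ inner blocks. Call an
edge of $F$ \emph{spare} if it was not set aside and is not one of the $k$
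edges in (G2). There are $|F|-k-(m-1)$ spare edges, so the smaller of this
number and $p$ is $p-d$. By (G3), we can group the spare vertical edges into
\emph{couples}, each consisting of two edges of the same type. By (G4), some
spare edge is horizontal. Thus we can select exactly $p-d$ spare edges without
splitting a couple: take as many couples as fit, and finish with horizontal
edges. Each selected horizontal edge pays for one inner block, and each
selected couple pays for two. The other $d$ inner blocks are \emph{unpaid}.
For each unpaid block, we delete its rung in row $0$.

\medskip\noindent\emph{Step 2: Coloring the columns and rungs.}
For each block $\beta$ we choose a bijection $\mu_\beta$ from the rows to
$\{*,a_1,\ldots,a_{m-1}\}$. The row sent to $*$ is the row that $\beta$ skips.
These bijections are arbitrary, apart from the following rules.
\begin{enumerate}
\item[(R1)] If $\beta$ is outer or unpaid, then $\mu_\beta(0)=*$ and
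$\mu_\beta(i)=a_i$ for all $i\ge1$.
\item[(R2)] If $\beta$ is inner and is paid for by a horizontal edge in row
$i$, then $\mu_\beta(i)=*$.
\item[(R3)] Suppose that $\beta$ and $\beta'$ are paid for by a couple of type
$\{i,i'\}\in M_c$; note that $c\ne0$. Now $\mu_\beta(i)=\mu_{\beta'}(i')=*$
and $\mu_\beta(i')=\mu_{\beta'}(i)=a_c$.
\end{enumerate}
In each column $j$ of a block $\beta$, give color $\mu_\beta(i)$ to the
vertical edges with type in $M_i$, where $*$ stands for $b_j$. For each row
$i$ that $\beta$ does not skip, also give color $\mu_\beta(i)$ to the rung of
$\beta$ in row $i$. In column $1$, give color $a_i$ to the edges with type in
$M_i$, for each $i\ge1$. This partial coloring is proper, since $M_i$ does not
cover $i$. Now uncolor all vertical edges of $F$. By (G2), every vertical edge
outside $F$ is colored.

\medskip\noindent\emph{Step 3: Using the couples.}
Consider a selected couple $\{v_j(i,i'),v_{j'}(i,i')\}$, with $c$, $\beta$,
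and $\beta'$ as in (R3). Columns $j$ and $j'$ are outer, so both edges of the
couple had color $a_c$ before we uncolored them. Hence their four ends all
miss $a_c$. Write $\beta=\{2s,2s+1\}$. The rung $h_{i'}(2s,2s+1)$ has color
$a_c$. We uncolor it, and instead give color $a_c$ to the two edges
$h_{i'}(j,2s)$ and $h_{i'}(j',2s+1)$. We do the same for $\beta'$ in row $i$.
So row $i'$ gains one colored edge, which makes up for being skipped by
$\beta'$; likewise, row $i$ gains one, which makes up for being skipped by
$\beta$.

We do this for every selected couple. At each end of a newly colored edge, its
color comes from a specific edge that was uncolored at that vertex, and no
such edge is used twice at the same vertex. So the coloring remains proper.

\medskip\noindent\emph{Step 4: Finishing the rows.}
Fix a row $i$. Let $X_i$ consist of the edges in row $i$ that are colored, or
pay for a block, or were deleted in Step 1. By (G1) and (R1), these three sets
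of edges are disjoint. Each block that does not skip row $i$ contributed one
colored edge in Step 2. Each block that does skip row $i$ corresponds to one
further edge of $X_i$: a paying edge, a deleted rung, or the edge gained in
Step 3. Thus $|X_i|=(n-1)/2$.

Let $W$ be the set of vertices $(i,j)$ such that $j$ lies in a block that does
not skip row $i$. Each vertex of $W$ is incident to an edge of $X_i$, namely
its rung or an edge that replaced this rung in Step 3. Among
$b_2,\ldots,b_n$, the only color used at a vertex $(i,j)\in W$ is $b_j$, and
none of these colors is used at any other vertex of row $i$. By
Lemma~\ref{lem:row}, we can color the edges of row $i$ outside $X_i$ with
$b_2,\ldots,b_n$ so that each $(i,j)\in W$ misses $b_j$ on these edges. After
doing this for every row, we have a proper coloring that includes all edges of
$R-F$ except the $d$ deleted rungs.
\end{proof}

It remains to find a large good set that can share its colors with the
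diagonal edges.

\begin{lem}
\label{lem:bishop}
There is a good set $F$ such that $B+F$ has a $(2m-2)$-coloring and
\[
|F|=\begin{cases}
3k&\text{if } n\le 2m-1,\\
2S-(m-1)&\text{if } n>2m-1.
\end{cases}
\]
\end{lem}

We prove Lemma~\ref{lem:bishop} in Sections~\ref{sec:paths}
and~\ref{sec:five}. First we show how it yields the theorems, beginning with
the stronger one.

\begin{againtwo}
Let $1\le m\le n$. A largest subgraph of $Q_{m,n}$ that has a
$\Delta$-coloring has exactly
$\min\{|E(Q_{m,n})|,\ \Delta\lfloor mn/2\rfloor\}$ edges.
\end{againtwo}

\begin{proof}
No such subgraph can be larger, so we need only construct one. By
Proposition~\ref{prop:even}, we assume that $m$ and $n$ are odd. If $m=1$,
then $Q_{m,n}=K_n$ and we use Plantholt's Theorem. So assume $m\ge3$.

Take $F$ from Lemma~\ref{lem:bishop}, and color $B+F$ with $2m-2$ colors. By
Lemma~\ref{lem:rook}, we can color all but $d$ edges of $R-F$ with $m+n-2$
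further colors. In total we have used $n+3m-4=\Delta$ colors. If $n\le2m-1$,
then $|F|=3k\ge\frac{m+n-2}2$, so $d=0$. Otherwise
\[
d=\max\Bigl\{0,\ \frac{m+n-2}2-2S+(m-1)\Bigr\}
 =\max\Bigl\{0,\ \frac{\Delta-4S}2\Bigr\}.
\]
If $d=0$, then all edges are colored. If $d>0$, then by
Example~\ref{ex:overfull} the number of colored edges is
$\frac12(\Delta mn-4S)-\frac12(\Delta-4S)=\Delta\frac{mn-1}2$.
\end{proof}

\begin{againone}
Let $1\le m\le n$. The graph $Q_{m,n}$ is class 2 if and only if $m$ and $n$
are odd and $n\ge(2m^3-11m+18)/3$.
\end{againone}

\begin{proof}
By Theorem~\ref{thm:main2}, $Q_{m,n}$ is class 2 exactly when it is overfull.
An overfull graph has odd order, so the result follows from
Example~\ref{ex:overfull}.
\end{proof}

\section{Joining diagonal paths}
\label{sec:paths}

A graph has a 2-coloring exactly when each of its components is a path or an
even cycle. We will split $B$ into pieces that each lie in two or three rows,
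and add rook edges to each piece while keeping this property. The
\emph{length} of a matching $D(i,i')$ is $|i-i'|$, so the lengths of all these
matchings sum to $2S$.

We start with two rows. For distinct rows $i$ and $i'$, the \emph{zigzag}
$Z(i,i')$ is the graph on these two rows with edge set $D(i,i')\cup D(i',i)$.
Let $\ell=|i-i'|$. Each component of the zigzag is a path whose columns
increase in steps of $\ell$. The left ends of these paths are the vertices in
the first $\ell$ columns, and the right ends are those in the last $\ell$
columns.

\begin{lem}
\label{lem:zigzag}
Let $\ell=|i-i'|$ and $n>2m-1$. Add to $Z(i,i')$ the $2\ell$ edges
$v_j(i,i')$ with $j\le\ell$ or $j>n-\ell$. The resulting \emph{closed zigzag}
consists of $\ell$ disjoint even cycles, one for each residue class of columns
modulo $\ell$.
\end{lem}

\begin{proof}
Each residue class contains at least two columns, since $n>2\ell$. Its
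vertices in the zigzag form two paths of equal order. One new edge joins their
left ends, and another joins their right ends.
\end{proof}

Now we turn to three rows. Let $p$, $q$, $r$ be rows with $|p-r|=\ell\ge2$,
$|p-q|=\ell-1$, and $|q-r|=1$. The \emph{braid} $T(p,q,r)$ is the graph on
these three rows with edge set $D(p,q)\cup D(q,r)\cup D(r,p)$. The lengths of
its three matchings sum to $2\ell$. Its components are $2\ell$ paths $P_s$,
indexed modulo $2\ell$, each running from left to right, where
\[
(p,j)\in P_j,\qquad (q,j)\in P_{j+\ell+1},\qquad (r,j)\in P_{j+\ell}.
\]
The ends of these paths are as follows.
\[
\begin{array}{l|ccc}
 & \text{row } p & \text{row } q & \text{row } r\\ \hline
\text{columns of left ends} & 1,\ldots,\ell & 1,\ldots,\ell-1 & 1\\
\text{columns of right ends} & n-\ell+2,\ldots,n & n & n-\ell+1,\ldots,n
\end{array}
\]
Let $J(p,q,r)$ denote the following set of $2\ell-2$ rook edges:
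\[
\{v_j(p,q):2\le j\le\ell-1\}\ \cup\ \{h_p(1,\ell)\}\ \cup\
\{v_j(p,r):n-\ell+2\le j\le n\}.
\]

\begin{lem}
\label{lem:braid}
Let $n>2m-1$, and let $T^+=T(p,q,r)+J(p,q,r)$.
\begin{enumerate}
\item[(a)] The graph $T^++v_1(q,r)$ has a 2-coloring.
\item[(b)] For some $e\in\{h_q(1,n),\,h_r(1,n-\ell+1)\}$, the graph $T^++e$
has a 2-coloring.
\end{enumerate}
\end{lem}

\begin{proof}
Since $n>2\ell$, the $4\ell$ ends in the table are distinct. The edges of
$J(p,q,r)$ form a matching that covers all of these ends except
\[
(q,1),\qquad (r,1),\qquad (q,n),\qquad (r,n-\ell+1).
\]
For $1\le s\le\ell$, let $\Pi_s=P_s\cup P_{s+\ell}$. Each edge $v_j(p,r)$ of
$J(p,q,r)$ joins the two paths of some $\Pi_s$, and different edges give
different values of $s$. So no $\Pi_s$ spans a cycle of $T^+$. The edge
$v_j(p,q)$ joins $\Pi_j$ to $\Pi_{j+1}$, and the edge $h_p(1,\ell)$ joins
$\Pi_\ell$ to $\Pi_1$. Thus, when we contract each $\Pi_s$ to a vertex, these
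$\ell-1$ edges form the path $\Pi_2\Pi_3\cdots\Pi_\ell\Pi_1$. Hence $T^+$ has
no cycle. So it consists of $2\ell-(2\ell-2)=2$ paths, and their ends are the
four vertices displayed above.

For (a), note that $v_1(q,r)$ joins two of these ends, one in $\Pi_2$ and one
in $\Pi_1$. Suppose that it creates a cycle $C$. By the previous paragraph,
$C$ also uses all $\ell-1$ edges of the path $\Pi_2\cdots\Pi_\ell\Pi_1$. So
$C$ contains the left end of every $P_s$. Since the graph has maximum degree
2, the cycle $C$ is the whole graph. This is impossible, as $(q,n)$ has degree
1. Thus $T^++v_1(q,r)$ is a path.

For (b), note that the two choices for $e$ together cover the four ends of
$T^+$. If they each join the two paths of $T^+$, then either choice gives a
single path. Otherwise, they close the two paths into two cycles. These cycles
have $3n$ vertices in total, so one of them is even, and we choose $e$ to
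close that one.
\end{proof}

To fit the pieces together, we use the existence of a commutative quasigroup
of order $2k$ with holes $\{1,2\},\ldots,\{2k-1,2k\}$, for every $k\ge3$; see
Lindner and Rodger~\cite[Section~1.5]{LR}. Let $L_c$ consist of the pairs
$\{x,y\}$ from distinct holes whose product is $c$. This gives the following
form of the result, which is trivial when $k=1$.

\begin{lem}[\cite{LR}]
\label{lem:frame}
Let $k\ge1$ and $k\ne2$. The pairs from $\{1,\ldots,2k\}$ that are not in $N$
can be partitioned into matchings $L_1,\ldots,L_{2k}$ such that, for each $t$,
neither $L_{2t-1}$ nor $L_{2t}$ covers $2t-1$ or $2t$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:bishop} when $m\ne5$]
For $1\le t\le k$, let $T_{2t-1}=T(0,2t-1,2t)$; for this braid $\ell=2t$. Let
$T_{2t}$ be its image under the reflection $(i,j)\mapsto(i,n+1-j)$. This
reflection exchanges $D(i,i')$ with $D(i',i)$. So $T_{2t-1}$ and $T_{2t}$
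partition the diagonal edges among rows $0$, $2t-1$, and $2t$.

For $1\le c\le2k$, let $G_c$ be the union of $T_c$ and the zigzags $Z(i,i')$
with $\{i,i'\}\in L_c$. By Lemma~\ref{lem:frame}, the pieces of each $G_c$ lie
in disjoint sets of rows, and the $m-1$ graphs $G_c$ partition $E(B)$. So it
suffices to add rook edges to the pieces so that each piece still has a
2-coloring, and the added edges are distinct and form a good set $F$ of the
right size.

First suppose that $n\le2m-1$. To $T_{2t-1}$ we add $h_0(1,2t)$ and
$v_1(2t-1,2t)$. The first edge joins the left ends of $P_1$ and $P_\ell$, and
the second joins the left ends of $P_{\ell+1}$ and $P_{\ell+2}$. These four
paths are distinct, so all components remain paths. To $T_{2t}$ we add the
reflection of the first edge, $h_0(n+1-2t,n)$. The $2k$ horizontal edges are
distinct, since $2t<n$. Thus $|F|=3k$, and $F$ is good, because every column
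is outer.

Now suppose that $n>2m-1$. We close every zigzag, as in
Lemma~\ref{lem:zigzag}. We extend $T_{2t-1}$ by Lemma~\ref{lem:braid}(a), and
we extend $T_{2t}$ by the reflection of Lemma~\ref{lem:braid}(b). For each
$t$, the edges added to these two braids are
\begin{itemize}
\item $v_j(0,2t-1)$, for $2\le j\le 2t-1$ and for $n-2t+2\le j\le n-1$;
\item $v_j(0,2t)$, for $1\le j\le 2t-1$ and for $n-2t+2\le j\le n$;
\item $v_1(2t-1,2t)$;
\item $h_0(1,2t)$ and $h_0(n+1-2t,n)$; and
\item one of $h_{2t-1}(1,n)$ and $h_{2t}(2t,n)$.
\end{itemize}
Since $n\ge 2m+1$, all added edges are distinct. Their ends lie in outer
columns, and the edges in the last item are not rungs, so (G1) holds. No
zigzag has its type in $N$, so the third item gives (G2). Every other type
occurs equally often at the left and right sides of the board, which gives
(G3). The last two items give $m-1$ edges in row $0$ and $k\ge1$ more
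horizontal edges, so (G4) holds.

Finally, we count. The number of edges added to a zigzag equals the sum of the
lengths of its matchings. For each of the $m-1$ braids, the number added is
one less than this sum. Hence $|F|=2S-(m-1)$.
\end{proof}

\section{Boards with five rows}
\label{sec:five}

The partition in Lemma~\ref{lem:frame} does not exist when $k=2$. So for $m=5$
we arrange the pieces differently, putting row $0$ in all the zigzags and in
none of the braids.

\begin{proof}[Proof of Lemma~\ref{lem:bishop} when $m=5$]
Here $N=\{\{1,2\},\{3,4\}\}$. Let
\begin{align*}
G_1&=T(1,2,3)\cup Z(0,4), & G_2&=T(4,3,2)\cup Z(0,1),\\
G_3&=T(4,2,1)\cup Z(0,3), & G_4&=T(1,3,4)\cup Z(0,2).
\end{align*}
Each matching $D(i,i')$ occurs in exactly one of these graphs, and the two
pieces of each $G_c$ are disjoint. So once more we can treat the pieces
separately.

First suppose that $n\le9$. Add $v_1(1,2)$ to $T(4,2,1)$ and $v_1(3,4)$ to
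$T(1,3,4)$. Add $h_0(1,2)$ to $Z(0,2)$, add $h_0(1,3)$ to $Z(0,3)$, and add
both $h_0(1,4)$ and $h_0(2,3)$ to $Z(0,4)$. Within each piece, the ends of the
new edges are left ends of distinct paths, so all components remain paths.
These $6=3k$ edges form a good set.

Now suppose that $n\ge11$. We begin with the braids. We apply
Lemma~\ref{lem:braid}(b) to the first two and Lemma~\ref{lem:braid}(a) to the
third. This adds the following edges.
\[
\begin{array}{l|l}
T(1,2,3) & h_1(1,2),\ v_n(1,3),\ \text{and one of } h_2(1,n),\ h_3(1,n-1)\\
T(4,3,2) & h_4(1,2),\ v_n(2,4),\ \text{and one of } h_3(1,n),\ h_2(1,n-1)\\
T(4,2,1) & v_2(2,4),\ h_4(1,3),\ v_{n-1}(1,4),\ v_n(1,4),\ v_1(1,2)
\end{array}
\]
The last braid, $T(1,3,4)$, consists of six paths $P_0,\ldots,P_5$. We add
$v_2(1,3)$, which joins $P_2$ to $P_0$, and $v_1(3,4)$, which joins $P_5$ to
$P_4$. We also add three horizontal edges that depend on $n$ modulo $6$. In
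each case the five new edges join distinct ends, and they link the six paths
into one, in the order shown.
\[
\begin{array}{c|l|l}
n \bmod 6 & \text{horizontal edges} & \text{order of the paths}\\ \hline
1 & h_1(1,n-1),\ h_1(3,n),\ h_4(n-2,n) & P_3,P_1,P_0,P_2,P_4,P_5\\
3 & h_1(1,n),\ h_1(3,n-1),\ h_4(n-2,n) & P_1,P_3,P_2,P_0,P_4,P_5\\
5 & h_1(1,n-1),\ h_1(3,n),\ h_4(n-2,n-1) & P_2,P_0,P_1,P_4,P_5,P_3
\end{array}
\]

Next we close the four zigzags by Lemma~\ref{lem:zigzag}. We still need four
edges in row $0$. If $v_j(0,i)$ and $v_{j'}(0,i)$ lie on different even cycles
of a piece, then replacing them by $h_0(j,j')$ and $h_i(j,j')$ merges these
cycles into a single even cycle. We make this exchange four times, with
\[
(i,j,j')=(2,2,n),\quad (3,1,3),\quad (4,1,4),\quad (4,n-3,n-1).
\]
In each of the first three exchanges, $j\not\equiv j'\pmod i$, so the two
cycles are different. The third exchange merges the cycles for residues $0$
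and $1$ modulo $4$. The fourth involves residues $0$ and $2$, so its two
cycles are also different.

Let $F$ be the resulting set of rook edges. Since $n\ge11$, the edges listed
above are distinct, and their ends lie in outer columns. The only horizontal
edges listed that join consecutive columns use columns $\{1,2\}$ or
$\{n-2,n-1\}$, and neither pair is a block. So (G1) holds. The only edges of
$F$ with type in $N$ are $v_1(1,2)$ and $v_1(3,4)$, which gives (G2). Each of
the types $\{1,3\}$, $\{2,4\}$, and $\{1,4\}$ occurs twice, type $\{2,3\}$
does not occur, and each type $\{0,i\}$ occurs an even number of times. This
gives (G3). The four exchanges give (G4). They do not change the number of
edges, so the count from Section~\ref{sec:paths} shows that $|F|=2S-4$.
\end{proof}

\end{document}
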